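# Exact Arrhenius prefactors in anisotropic random barrier models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The low temperature diffusion coefficients of the two-dimensional anisotropic random barrier model are determined exactly, prefactors included. On the square lattice the dimensionless Arrhenius prefactor in direction $i$ is $\kappa(p_i)=\tan[\frac32\arctan(\sqrt3\,p_i/(2-p_i))]$, where $p_i$ is the fraction of barriers in that direction lying below the percolation energy. This differs from the effective medium prediction. The same function solves the anisotropic triangular and honeycomb lattices, and every periodic isoradial lattice. The proof carries the universality of critical percolation over to the conductance of finite samples, and then to the infinite lattice.

## I. Introduction

In the random barrier model (RBM) a particle hops between equivalent sites over barriers of random height. At low temperature its motion is controlled by the energy $E_c$ at which the barriers below $E_c$ first percolate [1]. This critical path argument gives the activation energy, and rigorous versions of it exist [2]. It leaves the prefactor open. Scaling arguments predict that in two dimensions the prefactor tends to a constant [3], and duality gives that constant for isotropic self-dual media [4].

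For an anisotropic square lattice, duality constrains at best the product of the two diffusion coefficients. The individual coefficients have been calculated in the effective medium approximation (EMA) [5–7]. In this way Bustingorry [6] obtained, for large inverse temperature $\beta$,

$$
D_1\simeq\frac{p_1}{p_2}\,\frac{\omega_0a^2}{z}e^{-\beta E_c},\qquad
D_2\simeq\frac{p_2}{p_1}\,\frac{\omega_0a^2}{z}e^{-\beta E_c}. \tag{1}
$$

Here $p_i$ is the probability that a barrier in direction $i$ is below $E_c$, and $p_1+p_2=1$. The constants $\omega_0$, $a$ and $z$ are the attempt rate, lattice constant and coordination number.

In the present work the exact prefactors are derived, for general barrier distributions and for a class of lattices that need not be self-dual. To our knowledge they were not previously known. The main input is the universality of critical percolation on isoradial graphs [8–10]. Bonds near the threshold are treated as marks on a critical configuration, as proposed in Ref. [11]. The coupling and stability estimates needed for this adapt ideas of Kesten [12,13] and of Garban, Pete and Schramm [14,15]. A passage from critical to near-critical universality was recently given for crossing thresholds in Voronoi percolation [16]. Here the quantity to be transferred is an electrical conductance, and it must also be controlled in infinite volume.

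The model is defined in Sec. II, and the result is stated and compared with the EMA in Sec. III. Section IV contains the percolation estimates. Finite samples are treated in Sec. V and the infinite lattice in Sec. VI. Section VII concludes.

## II. Anisotropic random barrier model

Let $\mathbb L$ be a doubly periodic planar lattice. Its bonds carry independent barriers $E_e$, bounded below, whose distribution functions $F_e$ depend periodically on $e$. The jump rate across $e$, in either direction, is $(\omega_0/z)e^{-\beta E_e}$.

A drawing of $\mathbb L$ is *isoradial* if all faces are inscribed in circles of one radius, with centres inside the faces. Each bond is then a diagonal of a rhombus whose other diagonal is the dual bond. Let $\theta_e$ be the angle of this rhombus at an endpoint of $e$. Bond percolation is critical for the probabilities [8]

$$
\frac{p_e}{1-p_e}=\frac{\sin(\theta_e/3)}{\sin[(\pi-\theta_e)/3]},
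\qquad\text{that is,}\qquad
\theta_e=3\arctan\frac{\sqrt3\,p_e}{2-p_e}. \tag{2}
$$

We assume that there is an energy $E_c$ with the following properties.

**(H1)** The numbers $p_e=F_e(E_c)$ satisfy Eq. (2) for a periodic isoradial drawing of $\mathbb L$.

**(H2)** Each $F_e$ has a density near $E_c$ that is continuous at $E_c$. Its values $\rho_e$ at $E_c$ are not all zero.

On the square, triangular and honeycomb lattices with one distribution per direction, (H1) says only that the $p_i\in(0,1)$ lie on the critical surface. For example, $p_1+p_2=1$ means $\theta_1+\theta_2=\pi$, and $p_1+p_2+p_3-p_1p_2p_3=1$ means $\theta_1+\theta_2+\theta_3=\pi$.

Define the *level* and the reduced conductance of a bond by

$$
s_e=\beta(E_e-E_c),\qquad g_e=e^{-s_e}.
$$

The conductivity tensor $S_\beta$ is given by

$$
v\cdot S_\beta v=\inf_\varphi\frac1{|\text{cell}|}\,\mathbb E\sum_{xy\in\text{cell}}g_{xy}\,[v\cdot(y-x)+\varphi(y)-\varphi(x)]^2, \tag{3}
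$$

where $\varphi$ ranges over bounded stationary random functions. The long-time diffusion tensor is $(\omega_0/z)e^{-\beta E_c}S_\beta$ times the area per site [17].

## III. Low temperature diffusion coefficients

### A. General result

**Theorem.** *Under (H1) and (H2), the tensor $S_\beta$, computed in the isoradial drawing, tends to the identity matrix as $\beta\to\infty$.*

The ordered network with conductances $\tan(\theta_e/2)$ also has the identity as its tensor. Indeed, linear functions are harmonic on it, and their conjugates are the same functions rotated by $\pi/2$ [18]. Two periodic drawings differ by a linear map and a bounded displacement. Hence, in any drawing, the RBM diffuses asymptotically like the ordered lattice with rates

$$
\omega_e^{\rm eff}=\kappa(p_e)\,\frac{\omega_0}{z}e^{-\beta E_c},\qquad
\kappa(p)=\tan\left(\frac32\arctan\frac{\sqrt3\,p}{2-p}\right). \tag{4}
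$$

The densities $\rho_e$ do not enter.

### B. Isotropic case

On the square lattice $\kappa(1/2)=1$, the value given by duality. On the triangular lattice $p_c=2\sin(\pi/18)$ and $\kappa=1/\sqrt3$. On the honeycomb lattice $\kappa=\sqrt3$. In all three cases the sheet conductivity is asymptotic to the conductance of a single bond at the threshold.

### C. Anisotropic square lattice

Since $\kappa(p)\kappa(1-p)=1$, Eq. (4) gives

$$
D_1=[\kappa+o(1)]\frac{\omega_0a^2}{z}e^{-\beta E_c},\qquad
D_2=[\kappa^{-1}+o(1)]\frac{\omega_0a^2}{z}e^{-\beta E_c}, \tag{5}
$$

where, by the triple-angle formulas,

$$
\kappa=\kappa(p_1)=\frac{3\sqrt3\,p_1p_2}{2(1-p_1p_2)^{3/2}+(2+p_1p_2)(p_2-p_1)}.
$$

Equations (1) and (5) agree at $p_1=1/2$, but $\kappa/(p_1/p_2)\to3\sqrt3/4$ as $p_1\to0$. For the two examples of Ref. [6], in which the mean barriers have ratio 2, the formulas give:

| Distribution | $p_1$ | $p_1/p_2$, Eq. (1) | $\kappa$, Eq. (5) |
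|---|---|---|---|
| exponential | $(3-\sqrt5)/2$ | 0.618 | 0.658 |
| uniform | $1/6$ | 0.200 | 0.239 |

The self-consistency conditions of Ref. [6] also imply $p_1=(2/\pi)\arctan\sqrt{D_1/D_2}$ in this limit. That gives a second EMA value, $D_1/D_2=\tan^2(\pi p_1/2)$, which also differs from the exact ratio $\kappa^2$.

## IV. Percolation properties

### A. Known results

Call a bond open if $s_e\le0$. This defines a critical configuration $\zeta$. Its interfaces are loops, made of two arcs in each rhombus and oriented with the open side on the right.

We work in a rectangle $Q$ of fixed shape and orientation. Boxes and annuli are squares parallel to $Q$, and distances are taken in the corresponding maximum norm. Each region is approximated, within a bounded distance, by a union of rhombi. The unit of length is a large fixed multiple of the rhombus side. The comparison lattice $\mathbb Z^2$, with $p=1/2$, is drawn parallel to $Q$. The symbol $\asymp$ means equality up to constant factors.

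Let $\pi_4(m,n)$ be the probability that loops cross the annulus with radii $m,n$ at least four times, that is, that it has four alternating arms. Set $\pi_4=1$ for $n\le2m$. Four known results are used.

**(P1) Box crossing** [8]. Rectangles of fixed shape have open crossings, and dual crossings, with probabilities bounded below. Up to constant factors, $\pi_4(m,n)$ is the same for all centres, and the same on $\mathbb L$ and $\mathbb Z^2$.

**(P2) Arm estimates.** The following are standard consequences of (P1) and periodicity [8,12,13]. For some $\eta\in(0,1)$ and all $m\le n\le k$,

$$
\pi_4(m,n)\pi_4(n,k)\asymp\pi_4(m,k),\qquad \pi_4(m,n)\ge c(m/n)^{2-\eta}.
$$

Six crossings have probability at most $C(m/n)^\eta\pi_4(m,n)$. A half-annulus is crossed by one loop strand with probability at most $Cm/n$, and by two with probability at most $C(m/n)^2$.

Arms can also be *separated*. Outside an event of arbitrarily small probability, determined in the annulus $(n,3n)$, arms crossing $(n,2n)$ can be rerouted from the same starting points to well-separated ends with fences. Separated arms can be extended and joined along prescribed corridors at constant cost, by the generalized FKG inequality. In particular, prescribing the landing arcs changes $\pi_4$ only by a constant factor.

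**(P3) Universality.** Rescale lengths by $1/N$. Critical percolation on $\mathbb L$ and on $\mathbb Z^2$, in any relative orientation, can be coupled as follows. With probability tending to one, each macroscopic loop of either configuration in a bounded region is within uniform distance $o(1)$, up to reparametrization, of a loop of the other. This is proved in Ref. [9] for anisotropic square lattices and in Ref. [10] for all periodic isoradial lattices.

**(P4) Critical window** [12,13]. On $\mathbb Z^2$ with parameter $p$, the crossing probability of a rectangle of fixed shape and size $N$ tends to one as $(p-\frac12)N^2\pi_4(1,N)\to\infty$.

Put $\chi(n)=n^2\pi_4(1,n)$, and let $\xi$ be the smallest power of two with $\chi(\xi)\ge\beta$. The short side of $Q$ is $N=M\xi$, with $M$ fixed. Constants may depend on $M$ and on the shape of $Q$, and all estimates are uniform in its position. By (P2),

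$$
\chi(N)\asymp\beta,\qquad \chi(n)\le C\beta\,(n/N)^\eta\quad(n\le N). \tag{6}
$$

### B. Switches

The two lattices will be compared through large objects that behave as single bonds.

Consider a square block $B$ of side $\ell=4Kr$, with $K\ge100$ a large constant. Let $\Lambda_n$ be the box of radius $n$ about the point of the period lattice nearest to the centre of $B$. Call $\Lambda_r$ the *core* and $\Lambda_{Kr}\setminus\Lambda_r$ the *ring*.

The block is a *switch* if loops cross its ring exactly four times. The ring then has exactly two open crossing clusters, called the *terminals*. The switch has sign $+$ if they are connected in $\Lambda_{Kr}$, and sign $-$ otherwise. Seen from outside the ring, the core is just an open or closed bond between the terminals.

A *source* $e$ is either a bond of $B$, with its endpoints as terminals and radius $r_e=1$, or the switch with a prescribed sign, with radius $r_e=r$. For $n\ge\ell$, let $A_e(n)$ be the event that, after the bond or core is deleted, both terminals are connected to $\partial\Lambda_n$ but not to each other in $\Lambda_n$. For a switch, $A_\pm(n)$ includes the requirement that $B$ is a switch of that sign. Then

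$$
\mathbb P(A_e(n))\asymp\pi_4(r_e,n). \tag{7}
$$

Only the lower bound for switches needs comment. By separation, with probability at least $c\pi_4(r,n)$ four arms cross $(r,n)$ and the two open arms are joined in the core. The same holds for the two dual arms. Four such arms together with six crossings of the ring have probability at most $CK^{-\eta}\pi_4(r,n)$. Taking $K$ large gives Eq. (7).

On $A_e(R)$, let $X_e$ be the partition of $\partial\Lambda_R$ by open connections inside, with the source deleted, together with the unordered pair of classes attached to the terminals. The network inside $\Lambda_R$ acts on the outside only through $X_e$ and the conductance placed at the source. The next lemma is a version of the coupling property of Ref. [14].

**Lemma 1.** *The total variation distance between the laws of $X_e$ given $A_e(R)$, for any two sources in $B$, tends to zero as $R/\ell\to\infty$, uniformly in large $\ell$.*

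*Proof.* A *weight at scale $n$* is a function $0\le w\le1$ of the configuration in $\Lambda_n$. Fix $\delta>0$. We claim that there are $L$ and $c_\delta>0$ with the following property. If $\ell\le n\le R/2L$ and $w$ is a weight at scale $n$ with $\mathbb E[w\mid A_e(R)]\ge\delta$, then there is a weight $w'\le w$ at scale $Ln$ such that the measure

$$
\mathbb E[w';X_e\in\cdot\mid A_e(R)]
$$

has mass at least $c_\delta$ and depends on neither $e$ nor $w$.

Start from $w=1$ for both sources and subtract such weights repeatedly. After at most $\lceil1/c_\delta\rceil$ steps the unmatched mass is below $\delta$. So the claim proves the lemma.

By Eq. (7) and independence, $\mathbb E[w;A_e(2n)]\ge c\delta\,\pi_4(r_e,n)$. The exceptional event for separation is independent of $\Lambda_n$, so it can be made to account for less than half of this. Extend the separated arms, conditionally on $\Lambda_n$. This gives

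$$
\mathbb E[w;I]\ge c'_\delta\,\pi_4(r_e,n),
$$

where $I$ is the event that the four arms from the source land, with fences, on four prescribed arcs of $\partial\Lambda_{4n}$.

Let $O$ be the event that four arms run from the corresponding arcs of $\partial\Lambda_{8n}$, with fences, to $\partial\Lambda_{Ln}$, and that loops cross the annulus $(16n,Ln)$ exactly four times. Let $\psi$ be the configuration in that annulus. Joining the arms of $I$ and $O$, conditionally on $\Lambda_n$ and $\psi$, gives

$$
f(\psi):=\mathbb E[w;A_e(Ln)\mid\psi]\ge c\,c'_\delta\,\pi_4(r_e,n)\,\mathbb P(O\mid\psi).
$$

Hence, for a small constant $\gamma=\gamma(\delta)$, the weight

$$
w'=w\,\mathbf 1_{A_e(Ln)}\,
\frac{\gamma\,\mathbb P(A_e(R))\,\mathbb P(O\mid\psi)}{\pi_4(n,R)\,f(\psi)}
$$

satisfies $w'\le w$, with the convention $0/0=0$.

Where $w'>0$, the two open crossing clusters of $\psi$ are attached to the two terminals and are not connected in $\Lambda_{Ln}$. There $A_e(R)$ and $X_e$ coincide with the event $A^\circ$ and the variable $X^\circ$ obtained by deleting $\Lambda_{16n}$ and using these clusters as terminals. Therefore

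$$
\mathbb E[w';X_e\in\cdot\mid A_e(R)]
=\gamma\,\frac{\mathbb P(O,A^\circ,X^\circ\in\cdot)}{\pi_4(n,R)}.
$$

By separation and the six-crossing bound, the mass is at least $\gamma(c-CL^{-\eta})$. A large $L$ proves the claim. ∎

From now on, open bonds are perfect conductors and closed bonds are insulators, unless stated otherwise. *Marking* a bond or a switch means replacing the bond or the core by an ordinary resistor between its terminals. The conductance of $Q$ is measured between two fixed opposite sides, with the other two insulated.

**Lemma 2.** *Fix $\ell/N$, $R/N$ and a grid of blocks inside $Q$. Under the coupling (P3), with probability tending to one, the two lattices have the same switches, signs and events $A_\pm(R)$. They also give $Q$ the same conductance for every marking of the switches.*

*Proof.* After rescaling, only finitely many polygonal regions $\Omega$ are involved: the rings, the boxes $\Lambda_{Kr}$, the annuli $\Lambda_R\setminus\Lambda_r$, and $Q$ with any set of cores removed. A *chord* is a maximal loop arc in $\Omega$ with its ends on $\partial\Omega$. Call it *long* if its diameter exceeds a small threshold $d_0$. By (P1), the number of long chords is tight, and for small $d_0$ every boundary component meets one with high probability.

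Cover $\partial\Omega$ by $O(1/\delta)$ boxes of size $\delta$. By (P2), the probability that two strands run from one of them to distance $d_0/4$ within a half-plane is $O(\delta/d_0^2)$. By (P1), macroscopic loops avoid small neighbourhoods of the corners with high probability. So for small $\delta$ the endpoints of long chords are $\delta$ apart from each other and from the corners.

Apply the same bound between the scales $\delta'\ll\delta^2$ and $\delta/100$. It shows that a long chord comes within $\delta'$ of $\partial\Omega$ only near its ends, and that near each end its loop leaves $\Omega$ by a margin $\delta'$. Once the loops are matched within $\delta'$, each long chord therefore has a partner within $\delta/10$ in the other configuration. Adjust the threshold within $[d_0,2d_0]$ to stay away from all chord diameters. The matching is then a bijection. It preserves the orientations, the sides on which the endpoints lie, their cyclic order and their pairing.

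These data determine the number of crossings of each annulus and how the four crossings of a ring are paired inside it. Hence they determine the switches, the signs and the events $A_\pm(R)$.

Now let $\Omega$ be $Q$ without the marked cores. The same data determine the planar map formed by $\partial Q$ and the long chords and core boundaries connected to it. Short chords cut off only small pieces, so each face in $\Omega$ has a single open or dual cluster bordering its long chords. The map records which terminals belong to that cluster and which electrodes it touches. A core not connected to the map is surrounded by an open or dual circuit and carries no current. The two networks thus have the same current-carrying part. ∎

### C. Stability of the arm events

Consider a family of *elements*, which are bonds or cores. The centre of each core is assumed to be at distance at least $100r$ from the centres of all other elements. Elements are *selected* independently, with probabilities

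$$
q_e\le\tau\,\chi(r_e)/\beta,\qquad\tau\ge1. \tag{8}
$$

The selection of a bond may depend on its own state. The selection of a core is independent of $\zeta$.

A *variant* is a configuration that agrees with $\zeta$ off the selected elements. Let $\hat A_e(m,n)$ be the event that some variant has four arms in the annulus $(m,n)$ about $e$, and let $\hat\pi_e(m,n)$ be its probability. The following induction is modelled on Ref. [15].

**Lemma 3.** *Let $n_1=c\tau^{-1/\eta}N$. For $r_e\le m\le n\le n_1$, one has $\hat\pi_e(m,n)\le C\pi_4(m,n)$. For $n\le N$ the bound holds with $C\tau^C$ in place of $C$.*

*Proof.* Take a variant with four arms. Restore $\zeta$, one element at a time, on the elements at distances between $4m$ and $n/4$ from $e$. If the arms survive, $\zeta$ has four arms in $(5m,n/5)$.

Otherwise they are lost at a selected element $f$, at some distance $k$. A change inside an annulus with at most two crossings does not alter how the strands reaching its outer boundary are paired. So $\hat A_f(r_f,k/4)$ occurs, and

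$$
\hat\pi_e(m,n)\le C_0\pi_4(m,n)+\sum_f q_f\,\hat\pi_e(m,k/4)\,\hat\pi_f(r_f,k/4)\,\hat\pi_e(2k,n).
$$

The probabilities factor because the spacing of the cores prevents any element from meeting two of these annuli.

By Eq. (8) and (P2), the elements at distance of order $k$ contribute at most $C\tau\chi(k)/\beta$ to $\sum_fq_f\pi_4(r_f,k)$. Summing over dyadic $k$ with Eq. (6) gives

$$
\sum_{f:\,k\le n}q_f\,\pi_4(r_f,k)\le C\tau(n/N)^\eta. \tag{9}
$$

Induct on increasing $n$ and, for each $n$, on decreasing $m$. The hypothesis $\hat\pi\le2C_0\pi_4$ is trivial for $n\le100m$ if $C_0$ is large. It yields

$$
\hat\pi_e(m,n)\le[C_0+CC_0^3\tau(n/N)^\eta]\,\pi_4(m,n),
$$

which closes the induction for $n\le n_1$. For larger $n$, discard the part of the annulus beyond $n_1$. By (P2) this costs at most a factor $C(N/n_1)^2$. ∎

Suppose some selected elements are marked. Call $e$ *relevant* if the conductance of $Q$ depends on the resistor placed at $e$. Then

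$$
e\text{ is relevant}\ \Longrightarrow\ e\text{ is pivotal for crossing }Q\text{ in some variant}. \tag{10}
$$

To see this, choose a resistor at $e$ with a nonzero voltage across it, and a generic value $u_0$ between its terminal potentials. Open each other marked element whose terminals are on the same side of $u_0$, and close the rest. Following the current gives open paths from the terminals of $e$ to the two electrodes. No open path avoiding $e$ passes from one side of $u_0$ to the other.

**Lemma 4.** *Suppose all elements are bonds, and let $b\le N$. The expected number of bonds within distance $b$ of $\partial Q$ that are pivotal in some variant is at most $C\tau^C\beta\,(b/N)^{\eta/2}$.*

*Proof.* Suppose a variant has an open and a dual crossing of a half-annulus $(m,Jm)$. Enlarge the half-plane by moving its boundary a distance $m$. Then restore the bonds of the original half-annulus at distances between $2m$ and $(J-1)m$ from the centre. Both crossings persist in the enlarged region unless $\hat A_f(1,m)$ occurs for some selected $f$. The probability of the initial event is therefore at most

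$$
C/J+CJ^2\tau\,\chi(m)/\beta\le J^{-1+\eta/2},
$$

for a large fixed $J$ and all $m\le c'\tau^{-1/\eta}N$.

A pivotal bond at distance $d\ge1$ from $\partial Q$ has four arms to distance $d$. It also has an open and a dual arm of length $cN$ in the half-plane of the nearest side. Multiplying over disjoint half-annuli bounds its probability by

$$
C\tau^C\pi_4(1,d)\,(d/N)^{1-\eta/2}.
$$

Bonds closer to the boundary are counted with $d=1$. There are $O(Nd)$ bonds at distance of order $d$. By Eq. (6) they contribute at most $C\tau^C\beta(d/N)^{\eta/2}$. Summing over dyadic $d$ completes the proof. ∎

## V. Conductance of the critical network

### A. Comparison with the isotropic lattice

Fix $\lambda\ge1$. Mark every bond with $|s_e|\le\lambda$, giving it its true conductance $e^{-s_e}$, and let $G_\lambda$ be the resulting conductance of $Q$. Define $G'_\lambda$ in the same way on $\mathbb Z^2$, with levels uniform on $[-\beta'/2,\beta'/2]$.

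**Proposition 1.** *Let $\Phi$ be a bounded measurable function on $[0,\infty]$, and let $\varepsilon>0$. For all large $\beta$ there is $\beta'\asymp\beta$, with constants independent of $\lambda$, $\Phi$ and $\varepsilon$, such that*

$$
|\mathbb E\Phi(G_\lambda)-\mathbb E\Phi(G'_\lambda)|\le\varepsilon.
$$

*Proof.* Choose scales $\ell\ll R\ll b\ll N$ with fixed ratios. Lay a grid of blocks of side $\ell$, and keep those at distance at least $b$ from $\partial Q$. Erase the marks outside these blocks, that is, restore $\zeta$ there. By Eq. (10) and Lemma 4, this changes $\mathbb E\Phi$ by at most $C(b/N)^{\eta/2}$.

Define

$$
\mu=\frac1\beta\sum_{e\in B}\rho_e\,\mathbb P(A_e(R))\asymp\frac{\ell^2\pi_4(1,R)}{\beta},
\qquad
\nu_\pm=\frac{\mu}{\mathbb P(A_\pm(R))}\asymp\frac{\chi(r)}\beta .
$$

By periodicity, $\mu$ is the same for all blocks up to a factor $1+o(1)$. Choose $\beta'$ so that $\mu$ has the same value on $\mathbb Z^2$. Equation (7) and (P1) give $\beta'\asymp\beta$.

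We now replace the bond marks, block by block, with a single mark on the switch. A switch of sign $+$ receives a level $s\in[-\lambda,0]$ with probability $\nu_+ds$. One of sign $-$ receives a level $s\in(0,\lambda]$ with probability $\nu_-ds$. The mark has conductance $e^{-s}$. It can be generated by first selecting the core, independently of $\zeta$, with probability $C\chi(r)/\beta$, which is small by Eq. (6). Lemma 3 therefore applies to every intermediate model.

Consider the step at block $B$. For either kind of mark, write the effect of adding the marks of $B$ as a telescoping sum $\sum_e\mathbb E\,\nabla_e\Phi$. Here $\nabla_e\Phi$ is the change caused by the mark at $e$, if there is one.

*Interactions between marks.* In each term, erase one at a time the other marks in the blocks that meet $\Lambda_R$. Suppose that erasing $f$, at distance $k$ from $e$, changes $\nabla_e\Phi$. Then both elements are selected, and each is relevant for some state of the other. By Eq. (10), the independent events

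$$
\hat A_e(r_e,k/4),\qquad \hat A_f(r_f,k/4),\qquad \hat A_e(2k,b)
$$

all occur. By Lemma 3 and Eqs. (6) and (9), the total error for this block is at most

$$
C\sum_{e\in B}q_e\pi_4(r_e,b)\sum_{f:\,k\le3R}q_f\pi_4(r_f,k)
\le C(\ell/b)^2(R/N)^\eta. \tag{11}
$$

*A single mark.* After these erasures, the network outside $\Lambda_R$ is independent of the inside and has the same law in all terms. The mark at $e$ has no effect unless $A_e(R)$ occurs. Given $X_e=X$ and the level $s$, its mean effect is a function $\Psi(X,s)$ that is the same for all sources. Indeed, in every case the conductance $e^{-s}$ replaces $\infty$ if $s\le0$ and replaces $0$ if $s>0$. A nonzero effect requires four arms in some variant between distances $3R$ and $b$, so $|\Psi|\le C\pi_4(R,b)$.

The bond marks thus contribute

$$
\sum_{e\in B}\mathbb P(A_e(R))\int_{-\lambda}^{\lambda}\frac{\rho_e+o(1)}\beta\,
\mathbb E[\Psi(X_e,s)\mid A_e(R)]\,ds,
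$$

while the switch contributes

$$
\mu\int_{-\lambda}^0\mathbb E[\Psi(X_+,s)\mid A_+(R)]\,ds
+\mu\int_0^\lambda\mathbb E[\Psi(X_-,s)\mid A_-(R)]\,ds.
$$

Let $\delta$ be the total variation bound of Lemma 1. The two expressions differ by at most

$$
C\mu\,\pi_4(R,b)\,[\delta+o(1)]\le C(\ell/b)^2[\delta+o(1)]. \tag{12}
$$

There are $O(N^2/\ell^2)$ blocks. By Eqs. (11) and (12), passing to marked switches changes $\mathbb E\Phi$, on either lattice, by at most

$$
C(b/N)^{\eta/2}+C(N/b)^2\left[(R/N)^\eta+\delta+o(1)\right].
$$

This is made small by choosing $b/N$, then $R/N$, and then $\ell/R$.

Finally, by Lemma 2 the rates $\nu_\pm$ on the two lattices have ratio tending to one. The number of blocks is fixed, so the marked switches can be coupled to agree with probability tending to one. By Lemma 2 again, the two conductances then agree. ∎

### B. Restoring all the barriers

Let $G$ be the conductance of $Q$ with the true conductances $g_e$ on all bonds.

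**Proposition 2.** *As $\beta\to\infty$, the resistance $1/G$ is tight. If $Q$ is a square, of any fixed orientation, then*

$$
\liminf_{\beta\to\infty}\mathbb E\min(G,2)\ge1. \tag{13}
$$

*Proof.* Deleting the bonds with $s_e>\lambda$ can only lower $G$. Starting from the network that defines $G_\lambda$, restore the resistances $e^{s_e}$ of the bonds with $s_e<-\lambda$, in order of increasing $|s_e|$.

An acyclic unit current carries at most one unit through any bond. Each step therefore raises the resistance of $Q$ by at most $e^{s_e}$, and does so only if $e$ is relevant. When $j\le|s_e|<j+1$, all marks present have $|s_f|\le j+1$. By (H2), this condition has probability at most $C(j+1)/\beta$ for each bond. Whether $e$ is pivotal in a variant does not depend on $s_e$. Equation (10) and Lemma 4, with $\tau=C(j+1)$, therefore give

$$
\frac1G\le\frac1{G_\lambda}+Z,\qquad
\mathbb EZ\le C\sum_{j\ge\lfloor\lambda\rfloor}j^Ce^{-j}. \tag{14}
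$$

The last bound tends to zero as $\lambda\to\infty$, uniformly in $\beta$.

On the event $G_\lambda>0$, the same argument bounds $1/G_\lambda$ by $e^\lambda$ times the number of marked bonds that are pivotal in some variant. For fixed $\lambda$ this number has bounded mean. Moreover, $G'_\lambda>0$ is the crossing event on $\mathbb Z^2$ at $p=\frac12+\lambda/\beta'$. By (P4) and Eq. (6), its probability is close to one for large $\lambda$. Proposition 1 with $\Phi(x)=\mathbf 1_{x>0}$ transfers this to $G_\lambda$. Together with Eq. (14), this proves tightness.

If $Q$ is a square, approximate it on $\mathbb Z^2$ by a self-dual $(n+1)\times n$ rectangle. The levels are symmetric, so planar duality gives $G'_\lambda$ the same law as $1/G'_\lambda$. Since

$$
\min(x,2)+\min(1/x,2)\ge2\qquad(0\le x\le\infty),
$$

it follows that $\mathbb E\min(G'_\lambda,2)\ge1$. Equation (14) gives $\min(G,2)\ge\min(G_\lambda,2)-4Z$. Applying Proposition 1 and letting $\lambda\to\infty$ proves Eq. (13). ∎

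## VI. Long-time limit

The contrast of the network diverges with $\beta$. The passage to infinite volume must therefore be made uniformly in the temperature.

### A. Lower bound

Suppose that $v\cdot S_\beta v\to\sigma<1$ along a sequence $\beta\to\infty$, for some unit vectors $v=v_\beta$.

Add to all conductances a positive constant, so small that Eq. (3) changes by $o(1)$. For each $\beta$ the new network is uniformly elliptic, and has a harmonic function $h$ with stationary increments and mean gradient $v$ [17]. This function obeys the maximum principle. Its mean energy per unit area, computed with the original $g_e$, is at most $\sigma+o(1)$.

Shift the lattice uniformly over a cell and put $u(x)=h(\xi x)/\xi$, using the nearest site. The increments of $u$ are stationary on $\mathbb R^2$, and $\mathbb E[u(x)-u(0)]=v\cdot x$. Lengths are now measured in units of $\xi$.

*Step 1: oscillations.* For $y\in\mathbb Z^2$, let $Y_y$ be the oscillation of $u$ on $y+[-1,1]^2$, and let $W_y$ be its energy in $y+[-5,5]^2$. Then $\mathbb EW_y\le C$. Call $y$ *good* if the rectangle $y+[-4,4]\times[2,3]$ and its three quarter-turns about $y$ all have lengthwise resistance at most $H$.

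The unit current in such a rectangle is the average of a random crossing path. By the Cauchy–Schwarz inequality, the mean variation of $u$ along this path is at most $(HW_y)^{1/2}$. The four paths contain a circuit around $y+[-1,1]^2$. The maximum principle therefore gives $Y_y\le4(HW_y)^{1/2}$ at good points.

Goodness has a finite range of dependence. By Proposition 2, its probability is close to one for a large fixed $H$. By the Peierls argument, a circuit of good points surrounds $[-2,2]^2$ within a random distance $L_*$, where $\mathbb P(L_*\ge n)\le Ce^{-cn}$. Apply the maximum principle inside this circuit, and then Hölder's inequality:

$$
\|Y_0\|_{3/2}\le C\sum_y\|W_y^{1/2}\|_2\;\mathbb P(L_*\ge|y|)^{1/6}\le C. \tag{15}
$$

In particular, the slope

$$
V_n=\frac1n\big(u(n,0)-u(0,0),\ u(0,n)-u(0,0)\big)
$$

satisfies $\mathbb EV_n=v$ and $\|V_n\|_{3/2}\le C$.

*Step 2: approximation by a linear function.* By Eq. (15), the fields $(u(y)-u(0),Y_y)_{y\in\mathbb Z^2}$ converge in law along a subsequence. The limit has stationary integrable increments. By the ergodic theorem it has asymptotic slopes along rows and columns. Neighbouring rows differ by tight amounts, so they have the same slope, and likewise for columns. Call the resulting random vector $V$.

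On any fixed number of rows and columns of $[-2n,2n]^2$, the limit field differs from $V\cdot y$ by $o(n)$ in probability. On the same lines $\max Y_y=o(n)$, by integrability. Take these lines to form a fine grid. For finite $\beta$, the maximum principle extends the approximation to each cell, with an additional error of order $|V_n|$ times the cell size. Hence for every $\delta>0$ there is $n$ such that, for all large $\beta$ in the subsequence,

$$
\mathbb P\Big(\sup_{|x|\le n}|u(x)-u(0)-V_n\cdot x|>\delta n\Big)\le\delta. \tag{16}
$$

*Step 3: energy.* Fix $\varepsilon>0$ and a finite $\varepsilon$-dense set of directions. For each direction, pack the disc of radius $n$ with disjoint squares of side $n/k$ parallel to it. Choose $k$, depending only on $\varepsilon$, so large that the following hold for each fixed $n$ and all large $\beta$:

- Each packing covers a fraction at least $1-\varepsilon$ of the disc.
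- With probability at least $1-\varepsilon$, the average of $\min(G,2)$ over every packing is at least $1-2\varepsilon$.

The second property follows from Eq. (13), independence and Chebyshev's inequality. Now choose $n$ from Eq. (16) with $\delta=\varepsilon/4k$.

Let $\mathcal E$ be the event that both the second property and the linear approximation hold. It has probability at least $1-2\varepsilon$. On $\mathcal E$, use the packing whose direction is closest to $V_n$. In each of its squares, the values of $u$ on the two electrodes are separated by at least $(n/k)\Delta$, where

$$
\Delta=\big[(1-2\varepsilon)|V_n|-\varepsilon\big]_+.
$$

By the Dirichlet principle, the energy in that square is at least $G\,(n/k)^2\Delta^2$. Summing over the squares and taking expectations gives

$$
\sigma+o(1)\ge(1-3\varepsilon)\,\mathbb E[\Delta^2;\mathcal E]
\ge(1-3\varepsilon)\,\big(\mathbb E[\Delta;\mathcal E]\big)^2
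\ge(1-3\varepsilon)(1-C\varepsilon^{1/3})^2.
$$

The last inequality uses $\mathbb E|V_n|\ge1$ and $\|V_n\|_{3/2}\le C$. For small $\varepsilon$ it contradicts $\sigma<1$. The smallest eigenvalue of $S_\beta$ therefore satisfies

$$
\liminf_{\beta\to\infty}\sigma_{\min}(S_\beta)\ge1. \tag{17}
$$

### B. Upper bound

Replace each barrier by $\min(E_e,E_c+1)$. This preserves (H1) and (H2), can only increase $S_\beta$, and makes the network uniformly elliptic for each $\beta$.

The dual network has conductances $1/g_e$. It is an RBM with barriers $-E_e$, threshold $-E_c$ and probabilities $1-p_e$ on the dual isoradial lattice. It satisfies (H1) and (H2), so Eq. (17) holds for its tensor $S_\beta^*$.

Let $h$ be the harmonic function with mean gradient $v$. Its mean current is $S_\beta v$. Its conjugate is harmonic on the dual network, has the same energy, and has mean gradient $S_\beta v$ rotated by $\pi/2$. This is the duality of Ref. [4], and it gives

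$$
v\cdot S_\beta v\ge\sigma_{\min}(S^*_\beta)\,|S_\beta v|^2.
$$

Taking for $v$ an eigenvector with the largest eigenvalue yields

$$
\sigma_{\max}(S_\beta)\le\frac1{\sigma_{\min}(S_\beta^*)}\le1+o(1).
$$

Together with Eq. (17), this proves the Theorem. ∎

## VII. Concluding remarks

In two dimensions, anisotropic percolation fixes the whole leading behaviour of the RBM. The critical surface gives the activation energy, and the position on that surface gives the prefactors through Eq. (4). The drawing of the lattice that makes critical percolation isotropic also makes low temperature diffusion isotropic.

On the square lattice the EMA has the correct activation energy, but its anisotropic prefactors must be replaced by Eq. (5). For this lattice, the only form of (P3) required is that of Ref. [9]. For the other lattices the recent extension in Ref. [10] is used.

The proof gives no rate of convergence in $\beta$. It does not cover distributions with an atom or a jump of the density at $E_c$, or with all densities vanishing there. It also relies on planarity, so the three-dimensional prefactor is not addressed.
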